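# The Complete BRST Cohomology of the SOSO Model, for Every Spin and Ghost Charge

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dixon computed the BRST cohomology of the massless SOSO action for Lorentz invariant terms with two fields and one or two powers of the mass. Here it is computed with no restriction on the number of fields, Zinn sources or derivatives, the ghost charge, or the Lorentz representation. The result holds for any number of free abelian vector and chiral multiplets. Apart from a few explicit classes, the cohomology consists of D terms, currents and two infinite towers, multiplied by gauge ghosts and subject to two families of relations. All multiplicities are given. For the massive SOSO action, the field dependent cohomology at positive ghost charge is shown to vanish for every spin.

**1**. The SOSO model [1,2] describes a complex massive multiplet of superspin one half by means of chiral dotted and undotted spinor superfields. It was introduced because the BRST cohomology of chiral matter has classes with free spinor indices, to which a dotted spinor superfield might couple. In [3], Dixon used a spectral sequence to study the cohomology of the massless SOSO action itself. He treated the Lorentz invariant terms of lepton number zero that have two fields and one or two powers of mass. He found six invariants and five obstructions, counting complex conjugates. This paper removes all of those restrictions.

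**2**. The most complete earlier result is Brandt's [4]. It covers all ghost numbers for N=1 gauge theories with chiral and linear multiplets, including free theories. His operator contains Lorentz ghosts, so it detects only Lorentz invariant classes. Paragraph 8 reduces the massless SOSO model to a theory of his type, and so no novelty is claimed here for the Lorentz scalars.

Less is known about classes with free indices. Dixon, Minasian and Rahmfeld [5] found infinite families of them for chiral multiplets without Zinn sources. They did not prove that their list was complete, and they left gauge theories as an open problem. Dixon [6] has since included the sources for the Wess–Zumino model, at spins 0 and ½ and low dimension. Gauge invariant deformations at ghost charge zero have been classified by superconformal methods [7] and counted by Hilbert series [8]. The new result here is the complete classification for all spins, with Zinn sources and abelian gauge ghosts included.

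**3**. Several tools are borrowed. The grading is that of [3], and the cohomology of the constant ghosts comes from [9]. The use of Laplacians made of coupled angular momenta follows [5,9]. The oscillator description of free fields is standard [10,11]. The algebra $\mathcal B$ below is familiar from the holomorphic twist [12,13], and the currents form a spectrum of Flato–Fronsdal type [14]. The main step is a map from the BRST complex to a Koszul complex on $\mathcal B$, which determines the differential $d_2$ for all spins at once.

**4**. **Notation:** The constant ghosts $C,\overline C$ commute and $\xi$ anticommutes. They generate an algebra $\mathcal G$, with $\delta_\xi\xi^{\alpha\dot\alpha}=-C^\alpha\overline C^{\dot\alpha}$. We put

$$\zeta^{\dot\alpha}=C_\alpha\xi^{\alpha\dot\alpha},\qquad \zeta^2=\zeta^{\dot\alpha}\zeta_{\dot\alpha},\qquad \sigma=\zeta^{\dot\alpha}\overline C_{\dot\alpha}.\tag{1}$$

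Up to signs, $\zeta^2$ and $\sigma$ are the expressions $(C\xi^2C)$ and $(C\xi\overline C)$ of [3]. The symbol $[a,b]$ denotes the Lorentz representation with $a$ undotted and $b$ dotted symmetrized indices.

The space $\mathcal H$ is the cohomology of $\delta$ on complex polynomials in the constant ghosts, the fields, the Zinns and their derivatives. A class of ghost number $g$ has *ghost charge* $G=g-4$. The field dependent part of $\mathcal H$ is isomorphic to the cohomology on integrated local functionals of ghost number $G$ (see [15], and Lemma 3.1 of [4]).

As in [3], $\mathrm{Dim}\,C=-\frac12$ and $\mathrm{Dim}\,\xi=-1$. A class with $\mathrm{Dim}=-j$ is one that [3] would list with a factor $m^j$.

**5**. **Building blocks:** We allow $n_C$ chiral multiplets, and $n_V$ vector multiplets with ghosts $\omega^i$. On shell these give four kinds of multiplet $M_s$:

| $s$ | Fields | Oscillator form | SOSO fields |
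|---|---|---|---|
| $1$ | $\lambda_\alpha,\ F_{\alpha\beta}$ | $x_\alpha,\ x_\alpha x_\beta\theta$ | $(\overline\chi_R,G),\ (\overline\chi_L,\overline G)$ |
| $0$ | $A,\ \psi_\alpha$ | $1,\ x_\alpha\theta$ | $(E_-,\overline\phi_R),\ (\overline E_+,\overline\phi_L)$ |
| $-1$ | $\overline A,\ \overline\psi_{\dot\alpha}$ | $\theta,\ y_{\dot\alpha}$ | $(E_+,\phi_L),\ (\overline E_-,\phi_R)$ |
| $-2$ | $\overline\lambda_{\dot\alpha},\ \overline F_{\dot\alpha\dot\beta}$ | $y_{\dot\alpha}\theta,\ y_{\dot\alpha}y_{\dot\beta}$ | $(\chi_L,G),\ (\chi_R,\overline G)$ |

The third column is explained in paragraph 9. The SOSO model has $n_C=n_V=2$ and $E_\pm=\mp\frac12(E\pm2J')$.

Let $R=\bigoplus_kR_k$ be the algebra of polynomials in these fields and their on-shell derivatives, where $k$ is the number of fields. The supercharges $Q_\alpha,\overline Q_{\dot\alpha}$ act on $R$, and we write $Q^2=Q_1Q_2$. The answer is assembled from three spaces.

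*D terms.* These are labelled by

$$\mathcal D=R/(\ker Q^2+\ker\overline Q^2).\tag{2}$$

*Currents.* These form a space $\mathcal J=\mathcal J_0\oplus\mathcal J_1\oplus\mathcal J_2$. Here $\mathcal J_0$ is spanned by $1$, and $\mathcal J_1$ by the undifferentiated fields $A,\overline A,\lambda,\overline\lambda$. For each unordered pair of multiplets, with labels $s_1,s_2$, the space $\mathcal J_2$ has one bilinear operator of spin $[j,\bar j]$ and dimension $2+\frac12(j+\bar j)$ for each solution of

$$j-\bar j=s_1+s_2+1,\qquad j\ge\max(s_1,s_2),\qquad j,\bar j\ge0.\tag{3}$$

If a multiplet is paired with itself, $j+s_1$ must also be even.

*Towers.* Remove the undotted indices from $\psi_\alpha$, $F_{\alpha\beta}$ and $\partial_{\alpha\dot\alpha}$, and call the results $\psi$, $F$ and $D_{\dot\alpha}$. Let $\mathcal B$ be the free graded commutative algebra on the symbols

$$D^l\overline A,\qquad D^l\overline\lambda,\qquad D^l\psi,\qquad D^lF\qquad(l\ge0),\tag{4}$$

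each symmetrized in all its dotted indices. The two $D_{\dot\alpha}$ act as commuting derivations, with $D^{\dot\alpha}\overline\lambda_{\dot\alpha}=0$. The *weight* $n$ of a monomial is the number of indices removed, so the symbols in (4) have weights $l,\ l,\ l+1,\ l+2$. Define

$$\mathcal E=\mathcal B/(D_{\dot1}\mathcal B+D_{\dot2}\mathcal B),\qquad \mathcal T_p=\bigoplus_{n\ge0}\mathcal E_{(n)}\otimes[n+p,0],\tag{5}$$

where $\mathcal E_{(n)}$ is the part of weight $n$. To write down an element of $\mathcal T_p$, restore the $n$ undotted indices, multiply by $C_{\alpha_1}\cdots C_{\alpha_p}$, and symmetrize all $n+p$ undotted indices.

**6**. **Result for the massless model:** Let $\Lambda_\omega$ be the exterior algebra on the undifferentiated $\omega^i$, and let $\partial_i=\partial/\partial\omega^i$. Below, $P$ is any polynomial in $C$, and $w,w_i\in\Lambda_\omega$. Put

$$\mathcal N=\sigma\mathcal J\ \oplus\ \zeta^2Q^2\mathcal D\ \oplus\ \bigoplus_{p\ge0}\left(\zeta^2\mathcal T_p\oplus\overline\zeta^2\overline{\mathcal T}_p\right).\tag{6}$$

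These terms have ghost charges $-1$, $0$ and $p$ respectively. Each factor of $\omega$ adds one.

**Theorem 1.** *There is an isomorphism*

$$\mathcal H\ \cong\ \mathcal H_0\ \oplus\ \mathcal Y\ \oplus\ \frac{\mathcal N\otimes\Lambda_\omega}{\mathcal I\oplus\overline{\mathcal I}}\tag{7}$$

*that preserves spin, ghost charge, dimension, lepton number and the number of fields. The spaces in it are as follows.*

- *$\mathcal H_0$ is spanned by the constants $P$, $\zeta^{\dot\alpha}P$ and their conjugates.*
- *$\mathcal Y$ has one class $(\zeta\cdot\overline\lambda^i)\,\partial_iw$, of ghost charge $\deg w-3$, for each nonconstant monomial $w$.*
- *$\mathcal I$ is spanned by*

$$\zeta^2P\,\overline\lambda^i_{\dot\alpha}\,\partial_iw\qquad\text{and}\qquad \zeta^2P\,(\overline\lambda^i\cdot\overline\lambda^j)\,\partial_jw_i.\tag{8}$$

As in [3], each expression is the leading term of a cocycle. The multiplicities of $\mathcal E$ and $\mathcal D$ are given in (26) and (28).

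**7**. **Result for the massive model:** Now add the mass term of [1] to the action, with $m$ a nonzero number. Let $R$ be the corresponding algebra of on-shell polynomials.

**Theorem 2.** *The massive SOSO model has no field dependent cohomology at $G\ge1$, in any Lorentz representation. At $G=0$ its field dependent cohomology is the space (2) of D terms. If free massless chiral multiplets are added, the same holds for all terms containing at least one massive field.*

Theorem 1 is proved in paragraphs 8 to 18, and Theorem 2 in paragraph 21.

**8**. **Elimination of the Zinns:** The operator $\delta$ is given in (35) to (59) of [3]. It is linear in the fields and Zinns. Let $\mathcal V$ be the span of these variables and their derivatives. Let $\delta_{\rm free}$ be the part of $\delta$ that does not involve $C,\overline C,\xi$, which is displayed in (65) to (71) of [3].

The pairs $(\eta,\ \partial\cdot V+2J)$, $(\Xi,B)$ and $(\Sigma,\ W-\partial J')$ are contractible under $\delta_{\rm free}$. After $\Omega$ is shifted by a multiple of $\partial\eta$, and $\eta'$ by $\partial\cdot\Sigma$, what remains is the usual BRST operator of free Maxwell, Weyl and scalar fields. Its cohomology on $\mathcal V$ is $M\oplus\mathcal U$ (see [16], and (68) to (73) of [3]). Here $M=R_1$ has ghost number zero, and $\mathcal U$ is spanned by the undifferentiated $\omega^i$.

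Choose a contracting homotopy that respects Lorentz symmetry and the conserved counting operators. The homological perturbation lemma [17] transfers $\delta$ to $\mathcal G\otimes(M\oplus\mathcal U)$, and gives a $\mathcal G$-linear chain map from there to $\mathcal G\otimes\mathcal V$. Its series terminates, because each step lowers the ghost number in $\mathcal V$, which lies between $-2$ and $1$.

Extend this chain map to polynomials by multiplication, and filter by the ghost number in $\mathcal G$. The filtration is finite at fixed $g$ and fixed number of fields. On the first page the map is an isomorphism, by the Künneth formula. Hence $\mathcal H$ is the cohomology of $\mathcal G\otimes R\otimes\Lambda_\omega$.

Ghost number and dimension force the transferred operator to have the form

$$\delta=\delta_\xi+C^\alpha Q_\alpha+\overline C^{\dot\alpha}\overline Q_{\dot\alpha}+\xi^{\alpha\dot\alpha}\partial_{\alpha\dot\alpha}+\mathcal F^i\partial_i,\tag{9}$$

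where $Q,\overline Q,\partial$ act on $R$, and $\mathcal F^i\in\mathcal G\otimes M$. Nilpotence gives the SUSY algebra, with $\{Q_\alpha,\overline Q_{\dot\alpha}\}=\partial_{\alpha\dot\alpha}$.

The ghost $\omega$ is completed to $\omega+\xi\cdot V$. Its variation follows from (38) and (39) of [3]. After rescaling the gauginos it is

$$\mathcal F^i=\mathcal F_+^i+\mathcal F_-^i,\qquad \mathcal F^i_+=\zeta\cdot\overline\lambda^i+O(\xi^2),\qquad \mathcal F^i_-=\overline\zeta\cdot\lambda^i+O(\xi^2).\tag{10}$$

The two parts lie in different multiplets, so each is closed. The same reduction applies for any $n_C$ and $n_V$; compare sections 4 and 5 of [4].

**9**. **Oscillators:** Equations (35), (36), (77) and (78) of [3] give $QA=\psi$, $Q\lambda=F$ and $\overline QA=\overline Q\lambda=0$. Also $Q^2A=Q^2\lambda=0$, since $M$ has no vectors with the required spin and dimension. The SUSY algebra fixes the rest of the action.

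The on-shell derivatives of a field of spin $[a,0]$ form $\bigoplus_l[a+l,l]$. It follows that $M_s$ is the subspace $\deg x-\deg y-\deg\theta=s$ of $\mathbb C[x_\alpha,y_{\dot\alpha}]\otimes\Lambda[\theta]$, with $Q=x\theta$, $\overline Q=y\,\partial/\partial\theta$ and $\partial=xy$. For odd $s$, the statistics are opposite to the parity of $\deg\theta$.

For $k$ fields we use

$$\mathcal W_k=\mathbb C[x^a_\alpha,y_{a\dot\alpha}]\otimes\Lambda[\theta_a],\qquad a=1,\dots,k,$$

$$Q_\alpha=x^a_\alpha\theta_a,\qquad \overline Q_{\dot\alpha}=y_{a\dot\alpha}\frac{\partial}{\partial\theta_a},\qquad\partial_{\alpha\dot\alpha}=x^a_\alpha y_{a\dot\alpha}.\tag{11}$$

Each $M_{s_1}\otimes\cdots\otimes M_{s_k}$ is a direct summand of $\mathcal W_k$. Graded symmetrization makes $R_k$ a direct summand of a sum of such products. Exactness statements proved for $\mathcal W_k$ therefore hold for $R_k$.

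**10**. **Construction of $E_1$:** We leave out the $\omega^i$ until paragraph 18, and write $H(R)$ for the cohomology of $\mathcal G\otimes R$. The grading of [3] is

$$N_C+N_{\overline C}+2N_\xi=g+N_\xi.$$

It gives $E_1=H(\delta_\xi)\otimes R$ and $d_1=C\cdot Q+\overline C\cdot\overline Q$. By [9],

$$H(\delta_\xi)=\left(\mathbb C[C]\otimes\Lambda[\zeta]\right)+\left(\mathbb C[\overline C]\otimes\Lambda[\overline\zeta]\right)+\mathbb C\,\sigma,\tag{12}$$

where the first two spaces share only the constant $1$. In particular, a $\delta_\xi$ cocycle is exact if it has $N_\xi\ge3$. It is also exact if it has $N_\xi=2$ and every term contains both $C$ and $\overline C$.

Let $E^{r,p}$ denote the terms with $N_\xi=r$ and degree $r+p$ in $C,\overline C$. They have $g=2r+p$, and only $r=0,1,2$ occur. The differentials $d_1,d_2,d_3$ shift $(r,p)$ by $(0,1)$, $(1,-1)$ and $(2,-3)$. All later differentials vanish.

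**11**. **The cohomology of $C\cdot Q$:** Let $h^p$ be the cohomology of $C\cdot Q$ on $R\otimes\mathbb C[C]$ at degree $p$ in $C$, and let $\overline h^p$ be its conjugate.

Define a map $\rho$ on $\mathcal W_k\otimes\mathbb C[C]$ by taking the coefficient of $\theta_1\cdots\theta_k$ and substituting

$$x^a_\alpha=C_\alpha t^a.\tag{13}$$

It kills the image of $C\cdot Q$, since $C^\alpha C_\alpha=0$. On $R$ it is an algebra homomorphism to $\mathcal B\otimes\mathbb C[C]$. Indeed the symbols $\overline A,\overline\lambda,\psi,F$ are $1,y,t,t^2$, the weight is the degree in $t$, and $D_{\dot\alpha}=t^ay_{a\dot\alpha}$.

**Lemma 1.** *The map $\rho:h^p\to\bigoplus_n\mathcal B_{(n)}\otimes\mathbb C[C]_{n+p}$ is bijective for $p\ge1$. For $p=0$ it is surjective, with kernel $Q^2R$.*

*Proof.* Work in $\mathcal W_k$, with the Fock inner product for which the adjoint of each variable is its derivative. Put $S^\alpha=Q_\alpha^\dagger$ and $\nu=k-N_\theta\ge0$. Then

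$$\{S^\alpha,Q_\beta\}=\delta^\alpha_\beta\,\nu+x^a_\beta\frac{\partial}{\partial x^a_\alpha}.\tag{14}$$

The Laplacian of $C\cdot Q$ is therefore

$$S^\alpha Q_\alpha+p\,\nu+\sum_a(C\cdot x^a)(C\cdot x^a)^\dagger.\tag{15}$$

All three terms are nonnegative. For $p\ge1$, a vector is harmonic exactly when it has $\nu=0$ and is killed by the last term.

At degree $n$ in $x$, the last term equals $\frac12pn-2J_C\cdot J_x$, where $J_C$ and $J_x$ are the undotted spin operators. The spin of $J_C$ is $p/2$, and that of $J_x$ is at most $n/2$. So this term vanishes exactly on the component of total spin $(n+p)/2$. That component is isomorphic to $\mathbb C[C]_{n+p}\otimes\mathbb C[t]_n$, and the substitution (13) realizes the isomorphism. This proves the case $p\ge1$.

For $p=0$, take a highest weight vector $f\in h^0$ for the $gl(2)$ acting on $x$, with weights $l_1\ge l_2\ge0$. Equation (14) gives $Q_1S^2f=0$. Two further applications of (14) give

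$$\|S^1S^2f\|^2=(\nu+l_2)(\nu+l_1+1)\,\|f\|^2.\tag{16}$$

So the orthogonal complement of $Q^2\mathcal W_k$ in $h^0$ is the part with $\nu=l_2=0$. The map $\rho$ sends this part bijectively to the target. It kills $Q^2\mathcal W_k$, because $(t^a\theta_a)^2=0$. ∎

The proof also shows that (13) is injective on $\mathbb C[C,x]/(C\cdot x^a)$ in each degree $p\ge1$. We use this again in paragraph 15.

**12**. **Construction of $E_2$:** From (12) we read off

$$E_2^{0,p}=h^p\oplus\overline h^p,\qquad E_2^{1,p}=\zeta h^p\oplus\overline\zeta\,\overline h^p\qquad(p\ge2),$$

$$E_2^{2,p}=\zeta^2h^p\oplus\overline\zeta^2\,\overline h^p\qquad(p\ge0).\tag{17}$$

In the row $r=1$, the terms $\sigma R$ form a subcomplex for $d_1$. This gives the exact sequence

$$0\to E_2^{1,0}\to\zeta h^0\oplus\overline\zeta\,\overline h^0\to\sigma R\to E_2^{1,1}\to\zeta h^1\oplus\overline\zeta\,\overline h^1\to0.\tag{18}$$

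The map into $\sigma R$ contracts the free spinor index with $\overline Q$ or $Q$. Its image is $\sigma(\overline Qh^0+Q\overline h^0)$.

**13**. **Construction of $d_2$:** Extend $\rho$ to $\mathcal G\otimes R$ by setting $\overline C=0$. Equations (9), (11) and (13) give

$$\rho\,\delta=(\zeta\cdot D)\,\rho.\tag{19}$$

So $\rho$ is a chain map to $\mathbb C[C]\otimes\Lambda[\xi]\otimes\mathcal B$, with differential $\zeta\cdot D$. It preserves $N_\xi$. It also preserves $g$, if weight $n$ is assigned ghost number $-n$. The spectral sequence of the target has $d_0=d_1=0$ and $d_2=\zeta\cdot D$. Hence $\rho\,d_2=(\zeta\cdot D)\rho$ on $E_2$.

The map $\rho$ kills $\sigma$ and every term containing $\overline C$. Its conjugate $\overline\rho$ detects the conjugate terms. Put

$$L^{r,p}=\Lambda^r[\zeta]\otimes\bigoplus_n\mathcal B_{(n)}\otimes\mathbb C[C]_{n+p}.$$

By Lemma 1, (17) and (18), for each $p\ge0$ the pair $(\rho,\overline\rho)$ maps the complex

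$$E_2^{0,p+2}\to E_2^{1,p+1}\to E_2^{2,p}\tag{20}$$

onto the direct sum of

$$L^{0,p+2}\to L^{1,p+1}\to L^{2,p}\tag{21}$$

and its conjugate. At fixed degree in $C$, (21) is the Koszul complex of $D_{\dot1},D_{\dot2}$ on $\mathcal B$. Its cokernel at the right is $\zeta^2\mathcal T_p$.

For $p\ge1$, this map of complexes is an isomorphism. For $p=0$, its kernel is the two term complex

$$\sigma\,R/(\overline Qh^0+Q\overline h^0)\ \xrightarrow{\ d_2\ }\ \zeta^2Q^2R\ \oplus\ \overline\zeta^2\,\overline Q^2R.\tag{22}$$

To evaluate (22), put $\vartheta^\alpha=\xi^{\alpha\dot\alpha}\zeta_{\dot\alpha}$. Then $\delta_\xi\vartheta^\alpha=\pm C^\alpha\sigma$ and $C_\alpha\vartheta^\alpha=\zeta^2$. For $X\in R$, the $C\cdot Q$ variation of $\sigma X$ is cancelled by adding $\pm\vartheta^\alpha Q_\alpha X$. The $C\cdot Q$ variation of this new term is a nonzero multiple of $\zeta^2Q^2X$. The conjugate terms work in the same way. Every other term with $N_\xi=2$ contains both $C$ and $\overline C$, and so drops out. Thus

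$$d_2(\sigma X)=c\,\zeta^2Q^2X+c'\,\overline\zeta^2\,\overline Q^2X,\qquad c,c'\ne0.\tag{23}$$

The cokernel of (22) is therefore $\zeta^2Q^2\mathcal D$. Its kernel is $\sigma\mathcal J$, where we define

$$\mathcal J=\{X:\ Q^2X=\overline Q^2X=0\}\,/\,(\overline Qh^0+Q\overline h^0).\tag{24}$$

The next three paragraphs show that (24) is the space described in paragraph 5.

**14**. **Terms with two or more fields:** For $k\ge2$, the polynomial $t^ay_{a\dot1}$ is irreducible and does not divide $t^ay_{a\dot2}$. The two form a regular sequence, so (21) is exact except at the right.

The long exact sequence of (20), (21) and (22) now gives the following. The space $E_3^{1,1}$ is $\sigma\mathcal J$. The space $E_3^{2,0}$ is an extension of $\zeta^2\mathcal T_0\oplus\overline\zeta^2\overline{\mathcal T}_0$ by $\zeta^2Q^2\mathcal D$. For $p\ge1$, $E_3^{2,p}=\zeta^2\mathcal T_p\oplus\overline\zeta^2\overline{\mathcal T}_p$. The spaces $E_3^{0,p}$ and $E_3^{1,p}$ vanish for $p\ge2$. Hence $d_3=0$ and $E_3=E_\infty$.

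The remaining positions have $g\le2$. To treat them, filter instead by $N_C+N_{\overline C}$. The leading differential is then $\xi\cdot\partial$, the Koszul differential of the four quadrics $x^a_\alpha y_{a\dot\alpha}$. Its cohomology vanishes in degrees below the codimension of their zero set ([18], Theorem 1.6.17).

The part of the zero set on which the $2\times k$ matrix $x$ has rank $e$ has dimension $e(k+2-e)+2(k-e)$. For $e=0,1,2$, the codimensions are $2k$, $k+1$ and $4$. Therefore

$$H^g(R_k)=0\qquad\text{for }g<\min(k+1,4).\tag{25}$$

This removes all positions with $g\le2$. It also shows that $\mathcal J_k=0$ for $k\ge3$.

**15**. **Currents with two fields:** In $\mathcal W_2$ we have $Q^2=\det(x)\,\theta_1\theta_2$, and similarly for $\overline Q^2$. Also $h^0=\theta_1\theta_2\,\mathbb C[x,y]$ and $\overline h^0=\mathbb C[x,y]$. So (24) is the part of $\mathcal W_2$ linear in $\theta$, modulo the multiples of

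$$x^1_\alpha\theta_1+x^2_\alpha\theta_2,\qquad y_{1\dot\alpha}\theta_2-y_{2\dot\alpha}\theta_1.$$

This is the quotient noted after Lemma 1, with $p=1$, with $\theta$ in place of $C$, and with four doublets in place of the $x^a$. Treat $\theta$ as commuting and substitute

$$x^1=\theta_2u,\qquad x^2=-\theta_1u,\qquad y_1=-\theta_1v,\qquad y_2=-\theta_2v,$$

where $u_\alpha$ and $v_{\dot\alpha}$ are spinors. The quotient is then identified with the span of

$$\theta_1^{i_1}\theta_2^{i_2}\,u^j\,v^{\bar j},\qquad i_1+i_2=j+\bar j+1.$$

Such a monomial has spin $[j,\bar j]$ and lies in $M_{s_1}\otimes M_{s_2}$ with $s_a=j-i_a$. This gives (3).

Exchanging the two fields swaps $\theta_1$ with $\theta_2$ and sends $u$ to $-u$. When $s_1=s_2$ it acts by $(-1)^j$, and the statistics contribute a further $(-1)^{s_1}$. This gives the rule for a multiplet paired with itself.

**16**. **Terms with one field:** In $\mathcal W_1$ we have $Q^2=\overline Q^2=0$. Also $h^0=\theta\,\mathbb C[x,y]$ and $\overline h^0=\mathbb C[x,y]$. So $\mathcal D_1=0$, and (24) is $\mathbb C[x]\oplus\theta\,\mathbb C[y]$. For our four values of $s$, this is spanned by $\lambda,A,\overline A,\overline\lambda$.

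Here $D_{\dot\alpha}=t\,y_{\dot\alpha}$. The Koszul complex is exact at the left. In the middle, its cycles are the multiples of $\zeta\cdot y$, and its boundaries are the multiples of $t\,\zeta\cdot y$. The middle cohomology is therefore $(\zeta\cdot y)\,\mathbb C[y]$. Of this, only $\zeta\cdot\overline\lambda$ belongs to our multiplets. So the calculation of paragraph 14 acquires the extra classes $(\zeta\cdot\overline\lambda^i)P$ with $\deg P\ge1$, and their conjugates.

At $g\le2$ we use $R_1=h^0\oplus\overline h^0$. This gives $E_2^{0,0}=0$ and $E_2^{0,1}=h^1\oplus\overline h^1$. By (18), $(\rho,\overline\rho)$ identifies $E_2^{1,0}$ with the Koszul cycles. The same calculation then leaves $\zeta\cdot\overline\lambda^i$ and its conjugate. Again $d_3=0$.

**17**. **Summary without gauge ghosts:** For $k=0$ the cohomology is (12), and (24) gives $\mathcal J_0=\mathbb C$. Collecting all $k$, and using the cocycles (10), we have

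$$H(R)=\mathcal N\ \oplus\ \mathrm{span}\left\{P,\ \ \zeta_{\dot\alpha}P,\ \ P\mathcal F_+^i,\ \text{ and conjugates}\right\}.$$

Here $\mathcal N$, as listed in (6), is the space of classes that have a representative of the form $\sigma X+O(\xi^2)$, with $X$ possibly zero.

**18**. **Terms with gauge ghosts:** We need one more consequence of (12).

**Lemma 2.** *Let $z$ be a cocycle of (9) with $N_\xi\ge2$, whose part with $N_\xi=2$ is $\delta_\xi$ exact. Then $z=\delta z'$, where $z'$ has $N_\xi\ge3$ and degree in $\omega$ at most that of $z$.*

*Proof.* Only $\delta_\xi$ lowers $N_\xi$, and no term of $\delta$ raises the degree in $\omega$. Subtract a boundary to remove the part with $N_\xi=2$. The lowest remaining part is $\delta_\xi$ closed with $N_\xi\ge3$, and so it is exact. Repeat this step. The process ends because $N_\xi\le4$. ∎

Now filter by the number of $\omega$'s. The first page is $H(R)\otimes\Lambda_\omega$, and its differential is $d'=\mathcal F^i\partial_i$.

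Take a cocycle $z=\sigma X+O(\xi^2)$ representing an element of $\mathcal N$. Then $\delta(zw)=\pm z\mathcal F^i\partial_iw$ has $N_\xi\ge2$, and its part with $N_\xi=2$ contains both $C$ and $\overline C$. By Lemma 2, $zw$ can be completed to a cocycle by terms with fewer $\omega$'s. So every differential vanishes on $\mathcal N\otimes\Lambda_\omega$.

On the other classes, (10) and Lemma 2 give

$$
\begin{aligned}
&\text{(a)}\quad d'(Pw)=P(\mathcal F^i_++\mathcal F^i_-)\,\partial_iw,\\
&\text{(b)}\quad d'(\zeta_{\dot\alpha}Pw)\ \propto\ \zeta^2P\,\overline\lambda^i_{\dot\alpha}\,\partial_iw,\\
&\text{(c)}\quad d'(P\mathcal F^i_+w_i)\ \propto\ \zeta^2P\,(\overline\lambda^i\cdot\overline\lambda^j)\,\partial_jw_i,
\end{aligned}
$$

with nonzero constants, together with the conjugate maps.

The right sides of (b) and (c) span $\mathcal I$. They have weight zero, and $\mathcal E_{(0)}=\mathcal B_{(0)}$ is the free algebra on $\overline A$ and $\overline\lambda$. So they satisfy no hidden relations, and they are independent of their conjugates.

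The maps (a) and (b) are injective on nonconstant $w$. Their kernels give $\mathcal H_0$.

Since $\overline\lambda^i\cdot\overline\lambda^j$ is symmetric, the kernel of (c) is defined by $\partial_jw_i+\partial_iw_j=0$. This is equivalent to $w_i=\partial_iw$, because for $w_i$ of degree $e$ one can take $w=\omega^jw_j/(e+1)$. There are now two cases.

*The case $\deg P\ge1$.* By (12), the leading term of $P\mathcal F_-^i$ is a multiple of $\sigma$ modulo $\delta_\xi$, so $P\mathcal F^i_-\in\mathcal N$. The map (a) then identifies each kernel element $P\mathcal F_+^i\partial_iw$ with an element of $\mathcal N\otimes\Lambda_\omega$. No new class arises. No relation on $\mathcal N\otimes\Lambda_\omega$ arises either, because the $\mathcal F_+$ component of (a) is injective on nonconstant $w$.

*The case $P=1$.* The kernels of (c) and its conjugate consist of the elements $\mathcal F^i_\pm\partial_iw$. The map (a) removes their sum, and this leaves $\mathcal Y$. Moreover

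$$\delta(\mathcal F_+^i\partial_iw)=\pm\mathcal F_+^i\mathcal F_-^j\,\partial_j\partial_iw,$$

whose leading term contains both $C$ and $\overline C$. By Lemma 2, the elements of $\mathcal Y$ can also be completed to cocycles.

The second page is thus the right side of (7), and all of its classes can be completed to cocycles. This proves Theorem 1. ∎

**19**. **Multiplicities:** The operator (9) conserves a charge equal to $+1$ on $C,\overline\psi,\lambda$, to $-1$ on their conjugates, and to zero on the other generators. Let $\kappa$ count this charge, $q$ the dimension and $z$ the weight. We write $[a,b]$ also for the Lorentz character.

Suppose that the even and odd generators of a free algebra have characters $\mathrm{Bos}$ and $\mathrm{Fer}$. The character of its part of degree $k$ is the coefficient of $\tau^k$ in

$$\exp\sum_{e\ge1}\frac{\tau^e}{e}\left(\mathrm{Bos}_e-(-1)^e\,\mathrm{Fer}_e\right),$$

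where the subscript means that all variables are raised to the power $e$.

For $R$, put $N_a=\sum_lq^{1+a/2+l}[a+l,l]$. Then

$$\mathrm{Bos}=2n_CN_0+n_V(N_2+\overline N_2),\qquad \mathrm{Fer}=(n_C\kappa^{-1}+n_V\kappa)N_1+(n_C\kappa+n_V\kappa^{-1})\overline N_1.$$

For $\mathcal B$,

$$\mathrm{Bos}=(n_Cq+n_Vq^2z^2)\sum_l(qz)^l[0,l],\qquad \mathrm{Fer}=\kappa^{-1}q^{3/2}\sum_l(qz)^l\left(n_Cz\,[0,l]+n_V[0,l+1]\right).$$

The space $\mathcal E_1$ is spanned by $\overline A,\overline\lambda,\psi,F$. For $k\ge2$, the exactness of (21) gives

$$\mathrm{ch}\,\mathcal E_k=\left(1-qz\,[0,1]+q^2z^2\right)\mathrm{ch}\,\mathcal B_k.\tag{26}$$

The character $T_{p,k}$ of $\zeta^2\mathcal T_p$ with $k$ fields is obtained by replacing $z^n$ with $[n+p,0]$ in (26), and multiplying by $\kappa^{2+p}q^{-3-p/2}$.

The Euler character of (12) is $\Gamma=\gamma+\overline\gamma-1-q^{-2}$, where

$$\gamma=\left(1+\kappa q^{-3/2}[0,1]+\kappa^2q^{-3}\right)\sum_{p\ge0}(-\kappa q^{-1/2})^p\,[p,0].\tag{27}$$

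Conjugation inverts $\kappa$ and exchanges the two spins. At fixed $k$, dimension and charge, the space $E_1$ is finite dimensional. Equating the Euler characters of $E_1$ and $E_\infty$ gives, for $k\ge2$,

$$\mathrm{ch}(\zeta^2Q^2\mathcal D_k)=\Gamma\,\mathrm{ch}\,R_k+q^{-2}\,\mathrm{ch}\,\mathcal J_k-\sum_{p\ge0}(-1)^p\left(T_{p,k}+\overline T_{p,k}\right).\tag{28}$$

**20**. **The SOSO terms:** Consider first the field dependent Lorentz scalars with lepton number zero and $\mathrm{Dim}\le0$. Every field has lepton number $\pm1$, so the number of fields, including $\omega$'s, must be even.

The D terms do not contribute. They vanish for $k\le2$, and they have $\mathrm{Dim}\ge k-2$. A scalar in a tower needs $n=p=0$. The classes $\zeta^2\,\overline\lambda^i\cdot\overline\lambda^j$ lie in $\mathcal I$, and $\mathcal Y$ has $G<0$ because $n_V=2$.

Up to conjugation, the complete list at $G=0$ is therefore

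$$\sigma E_\pm\overline\omega,\qquad\zeta^2E_+\overline E_-.$$

These are the six invariants of [3], and allowing more fields adds none. The complete list at $G=1$ is

$$\sigma\omega\overline\omega,\qquad\zeta^2E_+\overline\omega,\qquad\zeta^2\overline E_-\omega,$$

$$\sigma E_\pm\overline E_\pm\,\omega\overline\omega,\qquad\zeta^2E_+^2\overline E_-\,\overline\omega,\qquad\zeta^2E_+\overline E_-^2\,\omega.$$

The first line gives the five obstructions of [3]. The second gives six more, at $\mathrm{Dim}=0$.

With free indices there are classes at every positive ghost charge. Three examples with $G=1$ and lepton number zero are

$$\zeta^2C_\alpha E_+\overline E_-,\qquad\zeta^2C_{(\alpha}\overline\phi_{L\beta)}E_+,\qquad\zeta^2C_{(\alpha}G_{\beta\gamma)}\overline E_-.$$

The first is of the kind found in [5]. The second has integer spin, whereas all the candidate anomalies in [5] have half-integer spin. The third contains the gauge field strength.

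**21**. **The massive model:** The mass term is equation (68) of [1]:

$$m\int d^4x\left\{\phi_L\cdot\chi_R+\overline\phi_R\cdot\overline\chi_L+E\overline B+W\cdot\overline V+\eta'\overline\omega\right\}+*.$$

Its last term adds a multiple of $m\omega$ to $\delta_{\rm free}J'$, and a multiple of $m\eta'$ to $\delta_{\rm free}K$. So $(J',\omega)$ and $(K,\eta')$ become contractible pairs, in addition to those of paragraph 8.

What remains is $V-\partial J'/m$, $E$ and the spinors. Their Zinns map to the Proca, Klein–Gordon and Dirac equations, as in (73) to (92) of [1]. Each of these operators is a square matrix that divides $\Box-m^2$, so it is injective on $\mathcal V$. The cohomology of $\delta_{\rm free}$ is therefore a space $M$ at ghost number zero, on which $\Box=m^2$. The reduction of paragraph 8 gives (9) without its last term.

On $M$, define $S^\alpha$ to be a multiple of $m^{-2}\partial^{\alpha\dot\alpha}\overline Q_{\dot\alpha}$, normalized so that

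$$\{S^\alpha,Q_\beta\}=\delta^\alpha_\beta,\qquad\{S^\alpha,S^\beta\}=0.$$

The same relations hold on $M\otimes M'$ for any module $M'$, if $S^\alpha$ acts on the first factor alone. Such a product is thus a sum of copies of the four dimensional Fock module of this Clifford algebra. On that module $h^p=0$ for $p\ge1$, and $h^0$ is the image of $Q^2$.

These statements pass to direct summands. They hold for every part of $R$ with at least one massive field, and so do their conjugates.

By (17), the only part of $E_2$ with $g\ge4$ is then

$$E_2^{2,0}=\zeta^2Q^2R\oplus\overline\zeta^2\,\overline Q^2R.$$

By (18), $E_2^{1,1}$ is a quotient of $\sigma R$. The derivation of (23) still applies, and its cokernel is $\mathcal D$. Since $E_2^{0,3}=0$, there is no further differential. This proves Theorem 2. ∎

**22**. The paper [3] ends by asking whether the SOSO model can be coupled to other fields. For free massless chiral multiplets, Theorem 2 answers this at the level of formal power series.

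Take any local first order coupling in which every term has at least two massive fields or Zinns. The BRST Poisson bracket of two such functionals has the same property. At each order, the obstruction to completing the action is a cocycle of this kind with $G=1$ [19], and Theorem 2 shows that it is exact. So the first order couplings of this kind are exactly the D terms, and each extends to all orders. The completion need not be renormalizable.

**23**. The classes at $G=1$ in Theorem 1 are candidate anomalies, and no Feynman diagram coefficient has been computed here. For a massless theory with a superpotential or a nonabelian gauge group, (7) is the first page of the spectral sequence that filters by the number of fields. The differentials produced by those interactions remain to be evaluated.
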